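\documentclass{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}

\title{Short proofs for orthonormal representations of $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place unit vectors on the $n$ vertices of an $H$-free graph so that non-adjacent vertices receive orthogonal vectors. How large can an eigenvalue of their Gram matrix be? Balla, Letzter and Sudakov bounded this quantity, the Lov\'asz $\vartheta$-function of the complement, in terms of the Tur\'an number of $H$ whenever $H$ is a tree with one added vertex. We prove their theorem by one application of the Cauchy--Schwarz inequality, with no induction on $n$, and obtain the stronger bound $1+4\sqrt{(|H|-2)\ex(n,H)/n}$. We also give short, self-contained proofs of their bounds for odd and even cycles.
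\end{abstract}

\section{Introduction}

An \emph{orthonormal representation} of a graph $G$ assigns to each vertex $v$ a unit vector $f(v)$ in some Euclidean space, in such a way that distinct non-adjacent vertices get orthogonal vectors. Its \emph{Gram matrix} $M=M_f$ has entries $M_{u,v}=\inprod{f(u)}{f(v)}$. Thus $M$ is positive semidefinite, its diagonal entries are $1$, and its other non-zero entries sit on edges of $G$. We write $\lambda_1(M)$ for the largest eigenvalue of $M$, and $M[U]$ for the principal submatrix indexed by $U\subseteq V(G)$.

Lov\'asz \cite{L79} gave several descriptions of his $\vartheta$-function in terms of such representations. We need just one.

\begin{definition}\label{defn:theta}
For a graph $G$ with complement $\overline G$, the number $\vartheta(\overline G)$ is the maximum of $\lambda_1(M_f)$ over all orthonormal representations $f$ of $G$.
\end{definition}

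The vectors on an independent set are orthonormal. Applying Bessel's inequality to each colour class therefore shows that, for every non-empty $U\subseteq V(G)$,
\begin{equation}\label{eqn:bessel}
    \lambda_1(M[U])=\max_{\|y\|=1}\,\sum_{v\in U}\inprod{y}{f(v)}^2\le\chi(G[U]).
\end{equation}
The equality holds because $F^{\intercal}F$ and $FF^{\intercal}$ have the same largest eigenvalue, where $F$ has columns $f(v)$, $v\in U$. This is Lov\'asz's inequality $\vartheta(\overline G)\le\chi(G)$, and it is the only fact about $\vartheta$ that we use.

\subsection{A bound in terms of the Tur\'an number}

Let $\lambda(n,H)$ be the largest value of $\vartheta(\overline G)$ among $n$-vertex graphs $G$ with no subgraph isomorphic to $H$, and let $\ex(n,H)$ be the largest number of edges in such a graph. The case $H=K_3$ arose from a question of Lov\'asz on sums of unit vectors, and the work of Konyagin \cite{K81} and Alon \cite{A94} gives $\lambda(n,K_3)=\Theta(n^{1/3})$. Alon and Kahale \cite{AK98} treated larger cliques, and Balla, Letzter and Sudakov \cite{BLS20} took up general $H$. They proved \cite[Theorem 5]{BLS20} that if $H$ is a connected $h$-vertex graph which becomes a tree when some vertex is deleted, and $\ex(n,H)\le cn^{1+\alpha}$ for all $n$, where $c\ge1$ and $0<\alpha\le1$, then
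\begin{equation}\label{eqn:BLS}
    \lambda(n,H)\le 20\cdot\frac{\sqrt{ch}}{\alpha}\cdot n^{\alpha/2}.
\end{equation}
They also showed that this gives the right order in $n$ for $C_4$, $C_6$, $C_{10}$ and $K_{2,s}$.

Their proof splits the vertices by degree, bounds the low-degree part by absolute row sums, and handles the high-degree part by induction on $n$. The recursion costs the factor $1/\alpha$. Balla, Janzer and Sudakov \cite{BJS24}, who applied \eqref{eqn:BLS} to MaxCut, isolated the low-degree step as a lemma and noted that a forest may replace the tree. We know of no other proof.

We show that the splitting, the row sums and the induction can all be dropped. The resulting bound needs no hypothesis on the growth of $\ex(n,H)$.

\begin{theorem}\label{thm:turan}
Let $H$ be a connected graph on $h\ge2$ vertices which becomes a forest when some vertex is deleted. Then for all $n\ge1$,
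\[
    \lambda(n,H)\le 1+4\sqrt{(h-2)\,\frac{\ex(n,H)}{n}}.
\]
In particular, if $\ex(n,H)\le cn^{1+\alpha}$ with $c\ge1$ and $\alpha>0$, then $\lambda(n,H)\le5\sqrt{ch}\,n^{\alpha/2}$.
\end{theorem}

\noindent This contains \eqref{eqn:BLS}, which is vacuous for $h=1$. The point of the proof is that the two ends of an edge can be estimated differently. In a suitable ordering of the vertices, we use the degree bound only at the earlier end, and \eqref{eqn:bessel} only at the later end. Vertices of high degree then need no special treatment.

\subsection{Forbidding a cycle}

For even cycles, \eqref{eqn:BLS} gives $\lambda(n,C_{2t})=O(t^2n^{1/(2t)})$, and the appendix of \cite{BLS20} reduces $t^2$ to $t$ by a separate and longer argument. With the factor $1/\alpha$ gone, this improvement is automatic, and for large $n$ one gets more.

\begin{corollary}\label{cor:even}
For all $t\ge2$ and $n\ge1$ we have $\lambda(n,C_{2t})=O\!\left(t\,n^{1/(2t)}\right)$. If $n$ is large enough in terms of $t$, then $\lambda(n,C_{2t})=O\!\left(t^{3/4}\sqrt{\log t}\;n^{1/(2t)}\right)$.
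\end{corollary}

\begin{rem}
The explicit bound in \cite{BLS20} is $12t\,n^{1/(2t)}$. In the appendix we obtain $6t\,n^{1/(2t)}$ directly, without any estimate for $\ex(n,C_{2t})$.
\end{rem}

Odd cycles have quadratic Tur\'an number and need another argument. Alon and Kahale \cite{AK98} showed that $\vartheta(\overline G)\le1+(n-1)^{1/(2t+1)}$ if $G$ has no odd cycle of length up to $2t+1$. Balla, Letzter and Sudakov \cite[Theorem 3]{BLS20} proved the bound $O(t\,n^{1/(2t+1)})$ when only $C_{2t+1}$ is forbidden. We reprove this in the following form.

\begin{theorem}\label{thm:odd}
For all $n,t\ge1$ we have $\lambda(n,C_{2t+1})\le(4t-2)\,n^{1/(2t+1)}$.
\end{theorem}

\noindent As in \cite{BLS20}, we estimate $\tr(M^{2t+1})$ with the help of a colouring argument of Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS78}, which we give in full. The proof in \cite{BLS20} goes on to sort closed walks by their sequences of distances and colours, and to bound a product of projections for each sequence. We replace all of this by one use of \eqref{eqn:bessel} on a ball. The same restriction to a ball was used for $\tr(M^3)$ in \cite[Section 3]{BJS24}, and for $\tr(p(M)^2)$, with $p$ a polynomial, by Luo and Xu \cite[Section 3]{LX26} in a Ramsey problem.

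Section~\ref{sec:turan} contains the proofs of Theorem~\ref{thm:turan} and Corollary~\ref{cor:even}, and Section~\ref{sec:odd} the proof of Theorem~\ref{thm:odd}. The two sections are independent. We close with a few remarks.

\section{Lov\'asz $\vartheta$-function and Tur\'an numbers}\label{sec:turan}

The following lemma is a version of \cite[Lemma 3.3(b)]{BJS24} with degeneracy in place of maximum degree. Bounding $\sum_u M_{u,v}^2$ by colouring the neighbourhood of $v$ is taken from \cite{BLS20}. Orienting edges to keep out-degrees small is a familiar way to bound matrix norms; see Hayes \cite{H06} for the spectral radius and Tomon \cite{T25} for the $\gamma_2$-norm.

\begin{lemma}\label{lem:degenerate}
Let $G$ be a graph on $\{1,\ldots,n\}$ in which every vertex $u$ has at most $d$ neighbours $v>u$, and every neighbourhood induces a $k$-colourable graph. Then $\vartheta(\overline G)\le1+2\sqrt{dk}$.
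\end{lemma}

\begin{proof}
Let $M$ be the Gram matrix of an orthonormal representation $f$ of $G$. Taking $y=f(v)$ in \eqref{eqn:bessel} gives $\sum_{u\in N(v)}M_{u,v}^2\le k$ for each $v$. Let $x\in\mathbb R^n$ be a unit vector. With all sums taken over the edges $uv$ of $G$, written with $u<v$, Cauchy--Schwarz gives
\[
    x^{\intercal}Mx-1
    =2\sum x_u\cdot M_{u,v}x_v
    \le2\Big(\sum x_u^2\Big)^{1/2}\Big(\sum M_{u,v}^2x_v^2\Big)^{1/2}
    \le2\sqrt{dk},
\]
since each $x_u^2$ occurs at most $d$ times in the first bracket, and each $x_v^2$ has total coefficient at most $k$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
Let $G$ be an $H$-free graph on $n$ vertices. We check that Lemma~\ref{lem:degenerate} applies with $d=4\ex(n,H)/n$ and $k=h-2$.

Let $G'$ be a subgraph of $G$ on $m\ge1$ vertices. As $H$ is connected, $\lfloor n/m\rfloor\ge n/(2m)$ disjoint copies of $G'$, padded with isolated vertices, form an $H$-free graph on $n$ vertices. Hence $G'$ has average degree $2e(G')/m\le d$. So we may repeatedly delete from $G$ a vertex of degree at most $d$, and number the vertices in the order of deletion.

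Next, there is a forest on $h-1$ vertices that no neighbourhood in $G$ contains. This forest embeds greedily in any graph of minimum degree at least $h-2$. Hence every non-empty subgraph of a neighbourhood has a vertex of degree less than $h-2$, and so each neighbourhood is $(h-2)$-colourable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:even}]
Apply Theorem~\ref{thm:turan} with $h=2t$. For the first bound use $\ex(n,C_{2t})\le100t\,n^{1+1/t}$, due to Bondy and Simonovits \cite{BS74}. For the second use $\ex(n,C_{2t})=O(\sqrt t\log t\;n^{1+1/t})$, which Bukh and Jiang \cite{BJ17} proved for $n$ large in terms of $t$.
\end{proof}

\section{Lov\'asz $\vartheta$-function for $C_{2t+1}$-free graphs}\label{sec:odd}

Write $B_r(u)$ for the set of vertices within distance $r$ of $u$. The argument for the next lemma is that of Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS78}.

\begin{lemma}\label{lem:ball}
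Let $k\ge3$ and $2r<k$. If $G$ is $C_k$-free, then $\chi(G[B_r(u)])\le2(k-2)$ for every vertex $u$.
\end{lemma}

\begin{proof}
Let $A_i$ be the set of vertices at distance $i$ from $u$. Using one palette for even $i$ and another for odd $i$, it is enough to colour each $A_i$, $i\le r$, with $k-2$ colours. Fix a breadth-first search tree $T$ rooted at $u$, and order $A_i$ by a depth-first traversal of $T$, so that the descendants in $A_i$ of any vertex are consecutive. Colour $v\in A_i$ by the number of vertices of a longest increasing path in $G[A_i]$ ending at $v$. This colouring is proper, so we are done unless $G[A_i]$ has an increasing path $P$ on $k-1$ vertices.

Let $z\in A_{i-s}$ be the deepest common ancestor of the vertices of $P$, so that $1\le s\le r$. Some edge of $P$ joins descendants of different children of $z$. Since $1\le k-2s\le k-2$, this edge lies in a subpath of $P$ with exactly $k-2s$ edges. By the choice of order, the ends of this subpath also descend from different children of $z$. The path joining them in $T$ thus has $2s$ edges and no inner vertex in $A_i$. The two paths form a $C_k$, a contradiction.
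\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $M$ be the Gram matrix of an orthonormal representation of a $C_{2t+1}$-free graph $G$ on $n$ vertices. The entry $(M^j)_{u,u}$ is a sum over closed walks of length $j$ from $u$, where a step may also stay in place. No such walk leaves $B=B_{\lfloor j/2\rfloor}(u)$, so by \eqref{eqn:bessel},
\begin{equation}\label{eqn:local}
    (M^j)_{u,u}=(M[B]^j)_{u,u}\le\lambda_1(M[B])^j\le\chi(G[B])^j.
\end{equation}
For $j=2t+1$, Lemma~\ref{lem:ball} gives $\chi(G[B])\le4t-2$. As $M$ has no negative eigenvalues, summing over $u$ yields
\[
    \lambda_1(M)^{2t+1}\le\tr(M^{2t+1})\le n\,(4t-2)^{2t+1}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The factor $\sqrt{h-2}$ in Theorem~\ref{thm:turan} cannot be improved in general by more than a constant. For $n=h-1$ the complete graph is $H$-free, so $\lambda(n,H)=h-1$, while the theorem gives $1+2\sqrt2\,(h-2)$. It may be far from the truth when $n$ is much larger than $h$. For instance, our argument does not narrow the gap between the bounds $\Omega(s^{1/4}n^{1/4})$ and $O(s^{3/4}n^{1/4})$ for $\lambda(n,K_{2,s})$ left in \cite{BLS20}.

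By Corollary~\ref{cor:even}, for even cycles and large $n$ the coefficient of $n^{1/(2t)}$ is $o(t)$. It would be interesting to know whether the coefficient $4t-2$ in Theorem~\ref{thm:odd} can likewise be replaced by $o(t)$ when $n$ is large in terms of $t$.

\begin{thebibliography}{99}

\bibitem{A94}
N.~Alon, Explicit Ramsey graphs and orthonormal labelings, \emph{Electron. J. Combin.} \textbf{1} (1994), R12.

\bibitem{AK98}
N.~Alon and N.~Kahale, Approximating the independence number via the $\vartheta$-function, \emph{Math. Programming} \textbf{80} (1998), 253--264.

\bibitem{BJS24}
I.~Balla, O.~Janzer and B.~Sudakov, On MaxCut and the Lov\'asz theta function, \emph{Proc. Amer. Math. Soc.} \textbf{152} (2024); arXiv:2305.18252.

\bibitem{BLS20}
I.~Balla, S.~Letzter and B.~Sudakov, Orthonormal representations of $H$-free graphs, \emph{Discrete Comput. Geom.} \textbf{64} (2020), 654--670. Theorem numbers refer to arXiv:1905.01539.

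\bibitem{BS74}
J.~A.~Bondy and M.~Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} \textbf{16} (1974), 97--105.

\bibitem{BJ17}
B.~Bukh and Z.~Jiang, A bound on the number of edges in graphs without an even cycle, \emph{Combin. Probab. Comput.} \textbf{26} (2017), 1--15.

\bibitem{EFRS78}
P.~Erd\H{o}s, R.~J.~Faudree, C.~C.~Rousseau and R.~H.~Schelp, On cycle-complete graph Ramsey numbers, \emph{J. Graph Theory} \textbf{2} (1978), 53--64.

\bibitem{H06}
T.~P.~Hayes, A simple condition implying rapid mixing of single-site dynamics on spin systems, \emph{Proc. 47th IEEE FOCS} (2006), 39--46.

\bibitem{K81}
S.~V.~Konyagin, Systems of vectors in Euclidean space and an extremal problem for polynomials, \emph{Mat. Zametki} \textbf{29} (1981), 63--74.

\bibitem{L79}
L.~Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} \textbf{25} (1979), 1--7.

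\bibitem{LX26}
S.~Luo and Z.~Xu, Generalized short monochromatic odd cycles, arXiv:2609.17773 (2026).

\bibitem{T25}
I.~Tomon, Factorization norms and Zarankiewicz problems, arXiv:2502.18429 (2025).

\end{thebibliography}

\appendix
\section*{Appendix}

The method of Section~\ref{sec:odd} also handles even cycles. Lemma~\ref{lem:ball} now reaches only radius $t-1$, so walks that get to distance $t$ need extra care. In \cite{BLS20} they are counted by inclusion--exclusion over their repeated vertices. We use instead the following case of Menger's theorem: if a digraph has no arc from $u$ to $w$ and no two internally disjoint $u$--$w$ paths, but has at least one $u$--$w$ path, then some vertex other than $u$ and $w$ lies on all these paths.

\begin{theorem}\label{thm:even}
For all $t\ge2$ and $n\ge1$ we have $\lambda(n,C_{2t})\le6t\,n^{1/(2t)}$.
\end{theorem}

\begin{proof}
Let $M$ be the Gram matrix of an orthonormal representation of a $C_{2t}$-free graph $G$ on $n$ vertices, and put $\kappa=4t-4$. By Lemma~\ref{lem:ball}, balls of radius at most $t-1$ are $\kappa$-colourable. Inequality \eqref{eqn:local} holds in any graph, so for every vertex $z$ and all $1\le i\le t-1$,
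\begin{equation}\label{eqn:short}
    \sum_w (M^i)_{z,w}^2=(M^{2i})_{z,z}\le\kappa^{2i}.
\end{equation}

Fix $u$ and let $B=B_{t-1}(u)$. In the sum $(M^{2t})_{u,u}=\sum_w(M^t)_{u,w}^2$, only vertices with $\dist(u,w)\le t$ contribute. A walk of length $t$ from $u$ to a vertex of $B$ stays in $B$, so the terms with $w\in B$ add up to $(M[B]^{2t})_{u,u}$, which is at most $\kappa^{2t}$ by \eqref{eqn:bessel}.

Now let $\dist(u,w)=t$. Consider the digraph with an arc from $a$ to $b$ whenever $ab\in E(G)$ and $\dist(u,b)=\dist(u,a)+1$. Its $u$--$w$ paths are exactly the $u$--$w$ walks of length $t$ in $G$, and two internally disjoint ones would form a $C_{2t}$. By Menger's theorem, all of them pass through one vertex $z$, with $i=\dist(u,z)$ between $1$ and $t-1$. Hence $(M^t)_{u,w}=(M^i)_{u,z}(M^{t-i})_{z,w}$. Summing over all possible $i$ and $z$, and using \eqref{eqn:short} twice, we get
\[
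    \sum_{w:\,\dist(u,w)=t}(M^t)_{u,w}^2
    \le\sum_{i=1}^{t-1}\sum_z(M^i)_{u,z}^2\sum_w(M^{t-i})_{z,w}^2
    \le(t-1)\kappa^{2t}.
\]
Therefore $\lambda_1(M)^{2t}\le\tr(M^{2t})\le nt\kappa^{2t}$. The theorem follows since $t^{1/(2t)}\kappa\le\sqrt2\,\kappa\le6t$.
\end{proof}

\end{document}
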